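\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\t{\theta}
\def\T{\Theta}
\def\s{\sigma}
\def\e{\varepsilon}
\def\ee{{\bf e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Multisecants and Jacobians]{An elementary proof that
multisecants characterize Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Grushevsky proved that, under a general position assumption, $g+2$
points of an irreducible principally polarized abelian variety lie on
an Abel--Jacobi curve if all their translates have linearly dependent
Kummer images. We give a short proof that quotes no criterion for
Jacobians: the Gunning--Welters criterion is proved along the way, and
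the theorems of Matsusaka and Wirtinger are not needed.

The same argument yields Grushevsky's cubic equations for hyperelliptic
Jacobians, with no general position assumption.
\end{abstract}
\maketitle

\section{Notations and definitions}
Throughout, $X=\C^g/(\Z^g+\tau\Z^g)$ is a principally polarized abelian
variety (ppav) of dimension $g\ge2$. We assume that it is irreducible,
i.e.\ not a product of ppavs of positive dimension. A point of $X$ and
a chosen lift of it to $\C^g$ are denoted by the same letter. With
$\ee(x):=\exp(\pi ix)$ and $(\cdot,\cdot)$ the standard bilinear
product, put
$$
\begin{aligned}
\t(z)&:=\sum_{n\in\Z^g}\ee\big((n,\tau n)+2(n,z)\big),\\
\T[\s](z)&:=\sum_{n\in\Z^g+\s/2}\ee\big(2(n,\tau n)+4(n,z)\big),
\qquad \s\in(\Z/2\Z)^g.
\end{aligned}
$$
These functions are even. The vector
$K(z):=(\T[\s](z))_\s\in\C^{2^g}$ represents the Kummer image of $z$.
We write $\t_a(u):=\t(u-a)$, and denote by $\T$ and $\T_a$ the divisors
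of $\t$ and $\t_a$ on $X$. The following is textbook material, see
\cite{bl}.

\begin{fact}\label{basic}
{\rm(a)} The divisors $\T_a$, $a\in X$, are reduced, irreducible and
pairwise distinct. An entire function with the automorphy factor of
$\t_a$ is a constant multiple of $\t_a$. The automorphy factor of
$\t_a\t_b$ depends only on $a+b$.

{\rm(b)} The functions $\T[\s]$ are linearly independent, and
$$(K(z),K(w))=\t(w+z)\,\t(w-z).$$
In particular $K(z)\ne0$ for all $z$.
\end{fact}

Taking the product with $K(u+z)$, for variable $u$, we get from (b)
\begin{equation}\label{dict}
\sum c_iK(A_i+z)=0\quad\Longleftrightarrow\quad
\sum c_i\,\t_{A_i}\t_{-2z-A_i}=0 .
\end{equation}

We call a smooth curve $C\subset X$ an {\it Abel--Jacobi curve} if the
inclusion induces an isomorphism of ppavs $J(C)\to X$. The inclusion is
then the Abel--Jacobi map, up to a translation.

\smallskip
For points $A_0,\ldots,A_{g+1}$ of such a curve the vectors $K(A_i+z)$
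are linearly dependent for every $z$. This is Gunning's multisecant
formula \cite{gu2}, or the addition formula of Buchstaber and Krichever
\cite{bk}, who conjectured a converse. The main theorem of Grushevsky's
paper \cite{gr} is the converse under a general position assumption,
and the purpose of this note is to reprove it (theorem \ref{main}).
Pareschi and Popa \cite{pp} obtained the same conclusion under a
different assumption, and Gulbrandsen and Lahoz \cite{gl} extended
their result to finite schemes.

Both \cite{gr} and \cite{pp} construct a curve of trisecants and then
quote the criterion of Gunning \cite{gu1} and Welters \cite{we}, which
in turn rests on the Matsusaka--Hoyt criterion (see \cite{ta}, section
10.3). The later criteria of Krichever \cite{kr} and Schreieder
\cite{sc} are harder still. We keep Grushevsky's idea of getting
trisecants by making coefficients of the linear relation vanish, but
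quote none of these criteria. Besides fact \ref{basic}, we use only
the classical theorems on a curve and its Jacobian: Riemann--Roch,
Abel's theorem, and Riemann's description of the theta divisor.
Sections 2 and 3 contain the entire proof. Section 4 treats the
application to hyperelliptic curves.

\section{Trisecant relations and Abel--Jacobi curves}
Call $(a,b,c,d)\in X^4$ a {\it Fay quadruple}, after \cite{fay}, if the
three functions
\begin{equation}\label{fay}
\t_{a+b}\t_{c+d},\qquad \t_{a+c}\t_{b+d},\qquad \t_{a+d}\t_{b+c}
\end{equation}
are linearly dependent. This does not depend on the lifts or on the
order of the points, and it holds if two of the points coincide. If the
points are distinct, the functions (\ref{fay}) have pairwise distinct
divisors, so {\it all three coefficients of the relation are non-zero}.

For distinct $a,b,c$ let $F(a,b,c)\subset X$ be the set of all $d$ such
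that $(a,b,c,d)$ is a Fay quadruple. It contains $a$, $b$ and $c$.
Translating the functions in (\ref{dict}) by $2z+a+b+c$ shows that
\begin{equation}\label{tri}
\begin{gathered}
K(a+z),\ K(b+z),\ K(c+z)\ \text{are linearly dependent}\\
\Longleftrightarrow\quad 2z+a+b+c\in F(a,b,c).
\end{gathered}
\end{equation}
In particular $F(a,b,c)$ is a closed analytic, hence algebraic, subset
of $X$. We first show that $a,b,c$ play no special role in it.

\begin{lem}\label{exchange}
Any four points of $F(a,b,c)$ form a Fay quadruple.
\end{lem}
\begin{proof}
Let $d,e\in F(a,b,c)$. We claim that $(a,b,d,e)$ is a Fay quadruple.
This is clear unless $a,b,c,d,e$ are distinct. In that case there are
non-zero constants $\lambda,\mu$ such that on $\T_{a+b}$
$$
\t_{a+c}\t_{b+d}=\lambda\,\t_{b+c}\t_{a+d},\qquad
\t_{a+c}\t_{b+e}=\mu\,\t_{b+c}\t_{a+e}.
$$
Put $h:=\mu\,\t_{a+e}\t_{b+d}-\lambda\,\t_{a+d}\t_{b+e}$. Then
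$\t_{a+c}h$ vanishes on $\T_{a+b}$, which is a prime divisor different
from $\T_{a+c}$. Hence $h/\t_{a+b}$ is entire. It has the automorphy
factor of $\t_{d+e}$, so $h$ is a constant multiple of
$\t_{a+b}\t_{d+e}$. This proves the claim.

Thus $F(a,b,c)\subset F(a,b,d)$ for every $d\in F(a,b,c)$ other than
$a,b$. Replacing the three points one at a time, we get
$F(a,b,c)\subset F(a',b',c')$ for all distinct $a',b',c'\in F(a,b,c)$.
\end{proof}

On a Jacobian, for general $u\in\T$, the divisor of $\t(u+x-y)$ on
$C\times C$ consists of the diagonal and of fibers of the two
projections. This goes back to Riemann (see \cite{mu}, chapter II,
section 3). We use the same property to recognize a Jacobian.

\begin{lem}\label{curve}
Let $C\subset X$ be an irreducible curve any four points of which form
a Fay quadruple. Then $C$ is an Abel--Jacobi curve.
\end{lem}
\begin{proof}
Let $v\ne0$ be tangent to $C$ at a smooth point. Choose $u\in\T$ with
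$\partial_v\t(u)\ne0$. Such a point exists, since otherwise $\t$ would
divide $\partial_v\t$, and $\T$ would be invariant under translation by
$\C v$. Put $f(x,y):=\t(u+x-y)$. Let $\nu:N\to C$ be the normalization,
and let $D$ be the divisor of $f$ on $N\times N$. By the choice of $u$,
it contains the diagonal $\Delta$ with multiplicity one.

For distinct $x,y,r,s\in C$, evaluate the relation among the functions
(\ref{fay}) at $u+x+r$. The term containing $\t_{x+r}$ vanishes, which
leaves
$$
f(x,s)\,f(r,y)=\lambda\,f(x,y)\,f(r,s)
$$
for some $\lambda\in\C$ depending on the four points. So if $f(x,y)=0$
and $x\ne y$, then $f(x,s)f(r,y)=0$ for all $r,s\in C$, and one of
$f(x,\cdot)$, $f(\cdot,y)$ vanishes identically on $C$. Now $D$
contains only finitely many fibers of the projections, and $\nu$
identifies only finitely many pairs of distinct points. Therefore
$$
D=\Delta+\text{fibers}.
$$

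Intersect both sides with the torus $\alpha\times\beta$, where
$\alpha,\beta$ are loops on $N$. Let $E=c_1(\T)$ be the Riemann form on
$H_1(X,\Z)$. Up to signs independent of the loops, $D$ gives
$E(\nu_*\alpha,\nu_*\beta)$, being the pullback of $\T$ under
$(x,y)\mapsto u+\nu(x)-\nu(y)$, and $\Delta$ gives the intersection
number $\alpha\cdot\beta$. The fibers give zero. Thus the homomorphism
$\phi:J(N)\to X$ induced by $\nu$ pulls $E$ back to plus or minus the
Riemann form of $J(N)$. The sign is plus, as the pullback of a positive
hermitian form is semipositive.

Consequently $\phi$ embeds $H_1(N,\Z)$ in $H_1(X,\Z)$ as a unimodular
sublattice, hence as an orthogonal direct summand. Its real span is a
complex subspace, and so is the orthogonal complement of this span. So
$X$ is the product of $J(N)$ and another ppav. Since $\nu$ is not
constant, $J(N)\ne0$, and by irreducibility $\phi$ is an isomorphism.
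Then $\nu$ is a translate of the Abel--Jacobi map, which is an
embedding.
\end{proof}

To test whether a point lies on $C$ we use a classical lemma, whose
proof we recall.

\begin{lem}\label{dual}
For an Abel--Jacobi curve $C\subset X$ there is an irreducible
subvariety $W\subset X$ such that $\t_q$ vanishes on $W$ if and only if
$q\in C$.
\end{lem}
\begin{proof}
Since $C$ and $W$ can be translated together, we may assume $0\in C$.
Let $W_d$ be the sum of $d$ copies of $C$, with $W_0=\{0\}$. By
Riemann's theorem $\T=\kappa+W_{g-1}$ for some $\kappa\in X$. Put
$W:=-\kappa-W_{g-2}$. As $\t$ is even, $\t_q$ vanishes on $W$ if and
only if $q+W_{g-2}\subset W_{g-1}$. This holds for $q\in C$.

If $q\notin C$, the corresponding divisor class $L$ of degree one has
$h^0(L)=0$, so $h^0(K_C-L)=g-2$. For a general effective divisor $B$ of
degree $g-2$ we then have $h^0(L+B)=h^0(K_C-L-B)=0$, and the inclusion
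fails.
\end{proof}

Together the three lemmas give the trisecant criterion.

\begin{prop}[Gunning \cite{gu1}, Welters \cite{we}]\label{gw}
If $\dim F(a,b,c)>0$, then $F(a,b,c)$ is an Abel--Jacobi curve.
\end{prop}
\begin{proof}
Take an irreducible curve $C\subset F(a,b,c)$. It is an Abel--Jacobi
curve by lemmas \ref{exchange} and \ref{curve}. No non-zero translation
preserves $C$, since it would preserve $\T$. So we can choose distinct
$x,y,r\in C$ with $x+y-r\notin C$.

Suppose that $q\in F(a,b,c)\setminus C$. By lemma \ref{exchange},
$(q,x,y,r)$ is a Fay quadruple. Translating by $-r$, we see that
$\t_q\t_{x+y-r}$ is a linear combination of $\t_x\t_{q+y-r}$ and
$\t_y\t_{q+x-r}$. By lemma \ref{dual} the last two products vanish on
$W$ and the first does not, a contradiction.
\end{proof}

\section{Characterizing Jacobians by multisecants}
We can now prove the main theorem.

\begin{thm}[\cite{gr}, theorem 3]\label{main}
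Let $A_0,\ldots,A_{g+1}$ be distinct points of an irreducible ppav $X$
of dimension $g$, such that the vectors $K(A_i+z)$ are linearly
dependent for every $z$. Assume that for some $k\ne l$ and
$y:=-\frac{A_k+A_l}2$ the vectors $K(A_i+y)$ span a vector space of
dimension exactly $g+1$. Then $X$ is a Jacobian, and all the $A_i$ lie
on one Abel--Jacobi curve.
\end{thm}
\begin{proof}
Since $K$ is even, $K(A_k+y)=K(A_l+y)$. Hence the $g+1$ vectors
$K(A_i+z)$, $i\ne k$, are independent for $z=y$, and so for all $z$
near $y$. There $K(A_k+z)$ is a unique linear combination of them, with
coefficients holomorphic in $z$ by Cramer's rule. At $z=y$ this
relation is $K(A_k+y)-K(A_l+y)=0$, which has two non-zero coefficients.
It remains to apply the next proposition.
\end{proof}

\begin{prop}\label{local}
Let $A_0,\ldots,A_{g+1}\in X$ be distinct, and let $c_0,\ldots,c_{g+1}$
be holomorphic functions on a ball $U\subset\C^g$ centered at $y$, with
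\begin{equation}\label{rel}
\sum_{i=0}^{g+1}c_i(z)K(A_i+z)=0\qquad\forall z\in U.
\end{equation}
Suppose that at least one and at most three of the numbers $c_i(y)$ are
non-zero. Then all the $A_i$ lie on one Abel--Jacobi curve, and no
$c_i$ is identically zero.
\end{prop}
\begin{proof}
Renumber so that $c_0(y)\ne0$ and $c_i(y)=0$ for $i\ge3$, and shrink
$U$ so that $c_0$ has no zeros. The set
$$
\Gamma:=\{z\in U:\ c_3(z)=\ldots=c_{g+1}(z)=0\}
$$
contains $y$ and is defined by $g-1$ equations, so $\dim\Gamma\ge1$. By
(\ref{tri}), the local isomorphism $z\mapsto 2z+A_0+A_1+A_2$ maps
$\Gamma$ into $C:=F(A_0,A_1,A_2)$. By proposition \ref{gw}, $C$ is an
Abel--Jacobi curve, and thus $\dim\Gamma=1$. The curve $C$ contains
$A_0,A_1,A_2$.

Suppose that $A_j\notin C$ for some $j\ge3$. Omitting the equation
$c_j=0$ from the definition of $\Gamma$, we get a set $S\subset U$ with
$\dim S\ge2$. For $z\in S$, rewrite (\ref{rel}) by means of
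(\ref{dict}) and restrict it to the variety $W$ of lemma \ref{dual}.
The terms with $i=0,1,2$ vanish there, so
$$
c_j(z)\,\t_{A_j}\t_{-2z-A_j}=0\quad\text{on }W.
$$
As $W$ is irreducible and $A_j\notin C$, every $z\in S$ satisfies
$z\in\Gamma$ or $-2z-A_j\in C$. Thus $S$ is covered by two analytic
sets of dimension at most one, a contradiction.

Finally, if some $c_i$ were identically zero, we could choose the
numbering so that $i\ge3$. Then $\Gamma$ would be defined by $g-2$
equations, contradicting $\dim\Gamma=1$.
\end{proof}

\begin{rem}
In \cite{gr} the curve $\Gamma$ is found by showing, with Wirtinger's
theorem, that $z\mapsto(c_0(z):\ldots:c_{g+1}(z))$ is an immersion at
$y$. Counting equations replaces this step. The trisecant criterion is
then applied in \cite{gr} to each triple $A_k,A_l,A_i$, which a priori
gives a curve depending on $i$: both $C$ and $A_k+A_l-C$ pass through
$A_k$ and $A_l$. The argument with $S$ shows that one curve contains
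all the points.
\end{rem}

\begin{rem}
The proof of theorem \ref{main} works unchanged for $m+2$ points,
$m\ge1$, if $U$ is replaced by an analytic set of dimension at least
$m$ at $y$, and the rank $g+1$ by $m+1$. Indeed, $\Gamma$ and $S$ are
then cut out by $m-1$ and $m-2$ equations. This gives \cite{gr},
proposition 5.
\end{rem}

\section{Cubic equations in the hyperelliptic case}
Let $e_1,\ldots,e_g$ be the standard basis of $\Z^g$, and put
$e_{g+1}:=0$, $s_0:=0$ and $s_k:=e_1+\ldots+e_k$. For $0\le k,l\le g$
we have
\begin{equation}\label{pair}
(s_k,e_{l+1})=1\ \text{ if }l<k,\qquad (s_k,e_{l+1})=0\ \text{ if }l\ge k.
\end{equation}
Define half-periods $A_k$ and operators $\gamma_k$ on $\C^{2^g}$ by
$$
A_k:=\frac{\tau s_k+e_{k+1}}2,\qquad
(\gamma_kv)_\s:=(-1)^{(\s,e_{k+1})}v_{\s+s_k}\qquad(0\le k\le g),
$$
and $A_{g+1}:=0$, $\gamma_{g+1}:=1$. Shifting the summation index in
the series for $\T[\s]$ gives
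$$K(A_k+z)=\rho_k(z)\,\gamma_kK(z),$$
where $\rho_k(z)=\ee\big(-\frac12(s_k,\tau s_k)-2(s_k,z)\big)$ for
$k\le g$, and $\rho_{g+1}=1$. By fact \ref{basic}(b),
\begin{equation}\label{Q}
Q_k(z):=(K(z),\gamma_kK(z))=\rho_k(z)^{-1}\,\t(A_k)\,\t(2z+A_k).
\end{equation}
The cubic equations of \cite{gr}, theorem 9, are
$$
\sum_\e\T[\e]^2\,\T[\s]=\sum_\e\sum_{k=0}^g(-1)^{(\e+\s,e_{k+1})}\,
\T[\e]\,\T[\e+s_k]\,\T[\s+s_k]
$$
for all $\s$. In vector form they read
\begin{equation}\label{cubic}
Q_{g+1}(z)\,K(z)=\sum_{k=0}^gQ_k(z)\,\gamma_kK(z).
\end{equation}
They are derived in \cite{gr} from the explicit coefficients in
\cite{bk}, and by Fiorentino and Salvati Manni \cite{fsm} from
Frobenius' theta formula. Below they appear as the expansion of a
vector in an orthogonal basis. The link between hyperelliptic theta
functions and Clifford algebras which underlies this is known, see van
Geemen \cite{vg}.

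\begin{thm}[cf.\ \cite{gr}, proposition 8 and theorem 9]\label{hyp}
For an irreducible $\tau$ the following are equivalent.
\begin{itemize}
\item[(i)] Identity {\rm(\ref{cubic})} holds for all $z$, and not all
$Q_k$ are identically zero.
\item[(ii)] The points $A_0,\ldots,A_{g+1}$ are Weierstrass points of a
hyperelliptic Abel--Jacobi curve $C\subset X$, and $\t(0)\ne0$.
\end{itemize}
\end{thm}
It is classical that (ii) holds for every hyperelliptic curve with the
standard basis of cycles used in \cite{gr}. See \cite{mu}, chapter
IIIa, sections 5 and 6, and \cite{fsm}, section 3, for the present
normalization. So (i) characterizes hyperelliptic Jacobians.

\begin{proof}
Assume (i). Since $\gamma_kK(z)\ne0$, at least two coefficients in
(\ref{cubic}), say $Q_k$ and $Q_l$, are not identically zero. By
(\ref{Q}), $\t(A_k)\t(A_l)\ne0$, and at $y:=-\frac{A_k+A_l}2$ we have
$$
\rho_i(y)\,Q_i(y)=\t(A_i)\,\t(A_i-A_k-A_l).
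$$
This is non-zero for $i=k,l$. For any other $i$, the half-period
$A_i-A_k-A_l$ is odd. Indeed, by (\ref{pair}) its parity is that of
$\binom n2$, where $n\in\{2,3\}$ counts the indices among $i,k,l$
different from $g+1$. Hence $Q_i(y)=0$.

So proposition \ref{local} applies to (\ref{cubic}), with
$c_i=\pm Q_i/\rho_i$. It shows that the $A_i$ lie on an Abel--Jacobi
curve $C$, and that $Q_{g+1}\not\equiv0$, i.e.\ $\t(0)\ne0$. By Abel's
theorem the divisors $2A_i$ on $C$ are linearly equivalent. Thus $C$ is
hyperelliptic and the $A_i$ are Weierstrass points.

Assume (ii). By (\ref{pair}), $\gamma_0,\ldots,\gamma_g$ are symmetric
involutions which pairwise anticommute. Hence
$(\gamma_kv,\gamma_lv)=\delta_{kl}(v,v)$ for $0\le k,l\le g$. Fix $z$
with $Q_{g+1}(z)=\t(0)\t(2z)\ne0$. The functions $x\mapsto\T[\s](x+z)$
restrict to sections of a line bundle of degree $2g$ on $C$. By
Riemann--Roch the vectors $K(x+z)$, $x\in C$, therefore span a space of
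dimension at most $g+1$. This space contains $K(z)$ and the $g+1$
mutually orthogonal vectors $\gamma_0K(z),\ldots,\gamma_gK(z)$, each of
square $Q_{g+1}(z)\ne0$. The latter thus form a basis, and the
expansion of $K(z)$ in it is (\ref{cubic}). By continuity
(\ref{cubic}) holds for all $z$.
\end{proof}

\noindent{\bf Final remark.} Theorem 9 of \cite{gr} is phrased in terms
of the standard basis of cycles. This should be read as in (ii),
because the equations need not fix the positions of the other $g$
Weierstrass points, which in that basis are $\frac{\tau s_i+e_i}2$. For
$g\ge6$, let $r$ be the sum of six of them. It is an odd half-period
whose Weil pairing is trivial with every $A_k$ and non-trivial with
each of the six. The symplectic transvection along the lattice vector
$2r$ preserves the parity of all half-periods and fixes every $A_k$.
Changing the basis by it therefore preserves $\T$ and condition (ii),
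but moves those six points out of the standard positions.

\end{document}
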